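\documentclass[letterpaper,twocolumn]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\pav}{\ensuremath{\mathit{PAV}}\xspace}

\title{Hardness of Proportional Approval Voting by Swapping Approvals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aziz et al.\ that winner
determination for \emph{proportional approval voting} is NP-complete
with two approvals per ballot. We start from an election in which all
candidates are equally popular, and encode each edge of an arbitrary
graph by letting two agents swap an approval. The reduction uses no
dummy candidates, no vertex degrees and no hardness result for a
restricted class of graphs. The same ballots give W[1]-hardness both
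in the number of winners and in the number of losers.
\end{abstract}

\section{Introduction}

Choosing a committee that reflects the views of many agents is a basic
task in social choice. \emph{Proportional Approval Voting} (\pav)
approaches it by giving an agent less credit for each further approved
candidate on the committee. This discount makes the rule intractable.
Aziz et al.\ (2014) proved that winner determination is NP-complete,
and W[1]-hard in the committee size, already when every ballot names
two candidates.

Their idea, which we keep, is to read ballots as the edges of a graph.
A committee then escapes the discount exactly when it is an independent
set. The obstacle is that vertices of high degree collect more
approvals, which may outweigh the discount. The work in the reduction
lies in making the numbers of approvals equal.

Earlier proofs either repair unequal numbers by padding, or cite a
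hardness theorem for regular graphs in which the repair has already
been made. We reverse the order. We begin with equal numbers of
approvals, and insert the graph by an operation that cannot change
them. Nothing then needs repair, and one identity gives the score of
every committee. The results are known and the original proof is not
long. Our contribution is to remove its padding step.

\section{Related Work}

The closest work is that of Aziz et al.\ (2014), who reduce from
\textsc{Independent Set}. For a graph of maximum degree $\Delta>1$,
they attach $\Delta-\deg(v)$ dummy candidates to each vertex $v$, each
with an agent of its own. They then bound marginal contributions and
show that a committee containing a dummy misses the target score.

A second line of proofs starts from regular graphs. Skowron et al.\
(2016) use \textsc{Vertex Cover} on cubic graphs in their treatment of
a wider family of rules, and Brill et al.\ (2019) use
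\textsc{Independent Set} on cubic graphs for party-approval elections.
On a regular graph one can take the edges as ballots with no further
construction. However, the question whether some committee escapes the
discount is then a restatement of the cited problem. The equalizing is
done in the hardness proof for that problem (see Alimonti and Kann
2000). Parameterized hardness needs a further source, since
\textsc{Independent Set} is fixed-parameter tractable on cubic graphs.
Thus Yang and Wang (2023) use a theorem of Cai (2008) on regular graphs
to prove W[1]-hardness in the number of losers. Lassota and Sornat
(2026) give a recent account of the tractable cases.

Our ingredients come from graph theory. The swap is the classical
degree-preserving edge switch (Hakimi 1962). Two copies of a graph,
linked along its non-edges, form a regular graph known as the switching
graph (Godsil and Royle 2001, Chapter~11). Brimkov and Brimkov (2023)
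link two copies of a graph to prove hardness of \textsc{Independent
Set} on a class of regular graphs, appealing to hardness of
approximation. Bai et al.\ (2026) study independent sets in an
augmented switching graph built on three copies of a graph. Our ballots
form the switching graph together with a perfect matching and a
complete bipartite graph between the copies. Repeated edges cost
nothing in an election, and this overlay preserves the independence
number exactly.

\section{Formal Background}

An election has a set $N$ of agents and a set $C$ of $m$ candidates.
Agent $i$ casts a ballot $A_i\subseteq C$. As usual, different agents
may cast the same ballot. A \emph{committee} is a subset of $C$.

\subsection{Proportional Approval Voting (\pav)}

Let $r(0)=0$ and $r(p)=1+\frac12+\dots+\frac1p$ for $p\geq1$. The score
of a committee $W$ is
\[
  \pav(W)=\sum_{i\in N} r(|W\cap A_i|).
\]
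Given $k$, the rule elects a highest-scoring committee of size~$k$.

\subsection{Independent Set}

An instance of \textsc{Independent Set} is a simple graph $G=(V,E)$
with an integer $1\le t\le |V|$. It asks whether $G$ has $t$ pairwise
non-adjacent vertices. The problem is NP-complete (Garey and Johnson
1979) and W[1]-hard with parameter $t$ (Downey and Fellows 2013). We
use no other external results.

\section{Winner Determination}

We state the problem in its decision form.

\medskip\noindent
\textbf{Name:} \textsc{Winner Determination (WD)}.\\
\textbf{Input:} An election, a committee size $k\le m$, and a rational
number $s$.\\
\textbf{Question:} Does some committee $W$ of size $k$ have
$\pav(W)\ge s$?
\medskip

Scoring any one winning committee answers this question. Hardness
therefore carries over to finding a winning committee, however ties are
broken.

\begin{theorem}[Aziz et al.\ 2014]\label{thm:main}
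Under \pav, WD is NP-complete, and it remains so when all ballots have
size exactly two.
\end{theorem}

\begin{proof}
Scores can be computed in polynomial time, so a committee serves as a
certificate and WD is in NP.

Let $(G,t)$ be an instance of \textsc{Independent Set}, with $G=(V,E)$
and $q=|V|$. The candidates are $V$ and a disjoint copy
$V'=\{v':v\in V\}$. For every $(u,v)\in V\times V$, including $u=v$,
create two agents with ballot $\{u,v'\}$. Then, for each edge
$\{u,v\}\in E$, let one pair of agents swap an approval:
\[
  \{u,v'\},\ \{u',v\}\quad\longrightarrow\quad\{u,v\},\ \{u',v'\}.
\]
Of the two agents created for $(u,v)$, at most one takes part in a
swap. So the final ballots are the edges of $G$, their copies in $V'$,
and all the pairs $\{u,v'\}$.

Every candidate starts with $2q$ approvals, and swaps preserve this.
Since $r(0)=0$, $r(1)=1$ and $r(2)=2-\frac12$, we have
\begin{equation}\label{eq:score}
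  \pav(W)=2q\,|W|-\tfrac12\, b(W),
\end{equation}
where $b(W)$ is the number of agents $i$ with $A_i\subseteq W$.

Set $k=t$ and $s=2qt$. By \eqref{eq:score}, a committee of size $k$
reaches $s$ if and only if it contains no ballot. This means that it
lies within $V$ or within $V'$, and is independent in that copy of $G$.
Such a committee exists if and only if $G$ has an independent set of
size $t$. There are $2q^2$ agents, so the reduction is polynomial.
\end{proof}

For an illustration, let $G$ be the path with edges $xy$ and $yz$, and
let $k=2$. After the two swaps the ballots are
\begin{align*}
 \text{once each: }& xy,\ yz,\ x'y',\ y'z',\ xy',\ yx',\ yz',\ zy';\\
 \text{twice each: }& xx',\ yy',\ zz',\ xz',\ zx'.
\end{align*}
Each candidate has six approvals, and only $\{x,z\}$ and $\{x',z'\}$
reach the score $12$.

The reduction keeps the parameter, as $k=t$. Because all candidates are
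equally popular, the independent set can just as well be placed among
the losers. We thus recover the parameterized results of Aziz et al.\
(2014) and of Yang and Wang (2023) from one election.

\begin{corollary}
Under \pav with ballots of size two, WD is W[1]-hard with parameter
$k$, and also with parameter $m-k$.
\end{corollary}

\begin{proof}
Only the second claim remains. In the election above,
\[
  b(W)-b(C\setminus W)=\sum_{i\in N}\bigl(|W\cap A_i|-1\bigr),
\]
and the right side is $2qk-2q^2$ when $|W|=k$. Hence \eqref{eq:score}
becomes
\[
  \pav(W)=qk+q^2-\tfrac12\, b(C\setminus W).
\]
Take $k=m-t$ and $s=qk+q^2$. A committee reaches $s$ exactly when its
$t$ losers contain no ballot, that is, when they form an independent
set in one copy of $G$.
\end{proof}

As Aziz et al.\ observe for their reduction, the harmonic weights are
not essential. Here it is enough that a second approved winner is worth
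less than the first.

\begin{corollary}
Replace $r$ by any fixed function with $r(0)=0$ and $r(2)<2r(1)$.
Finding a winning committee is still NP-hard with ballots of size two.
\end{corollary}

\begin{proof}
In the same election, a committee $W$ of size $t$ scores
$2qt\,r(1)-(2r(1)-r(2))\,b(W)$. A winning committee therefore minimizes
$b(W)$, and the minimum is zero if and only if $G$ has an independent
set of size $t$.
\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
 & Padding & Cubic & Swaps\\
\midrule
Input graphs & $\Delta>1$ & cubic & all\\
Uses vertex degrees & yes & yes & no\\
Dummy candidates & yes & no & no\\
Gives W[1]-hardness in $k$ & yes & no & yes\\
\bottomrule
\end{tabular}
\caption{Three routes to Theorem~\ref{thm:main}: the padding of Aziz et
al., citing hardness on cubic graphs, and swapping approvals.}
\label{tab:routes}
\end{table}

\section{Conclusions}

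We have derived the hardness of \pav from unrestricted
\textsc{Independent Set} with one swap per edge and one score identity.
Table~\ref{tab:routes} compares this with the earlier routes. Our
elections are dense, so they do not give the known refinement in which
each candidate has only three approvals. It would be interesting to see
whether swaps can also replace padding in hardness proofs for
manipulation, control and bribery under \pav.

\section{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1em}%
\setlength{\itemindent}{-1em}\setlength{\itemsep}{1pt}}

\item Alimonti, P., and Kann, V. 2000. Some APX-completeness results
for cubic graphs. \emph{Theoretical Computer Science} 237:123--134.

\item Aziz, H.; Gaspers, S.; Gudmundsson, J.; Mackenzie, S.; Mattei,
N.; and Walsh, T. 2014. Computational aspects of multi-winner approval
voting. arXiv:1407.3247. Also in \emph{Proc.\ AAMAS 2015}.

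\item Bai, H.; Chang, Y.; and Yan, J. 2026. Hitting maximum independent
sets in dense and highly connected graphs. arXiv:2608.18963.

\item Brill, M.; G\"olz, P.; Peters, D.; Schmidt-Kraepelin, U.; and
Wilker, K. 2019. Approval-based apportionment. arXiv:1911.08365.

\item Brimkov, B., and Brimkov, V. 2023. Graphs with degree sequence
$\{m^{m-1},n^{n-1}\}$ and $\{m^n,n^m\}$. arXiv:2308.06670.

\item Cai, L. 2008. Parameterized complexity of cardinality constrained
optimization problems. \emph{The Computer Journal} 51:102--121.

\item Downey, R.~G., and Fellows, M.~R. 2013. \emph{Fundamentals of
Parameterized Complexity}. Springer.

\item Garey, M.~R., and Johnson, D.~S. 1979. \emph{Computers and
Intractability}. W.~H. Freeman.

\item Godsil, C., and Royle, G. 2001. \emph{Algebraic Graph Theory}.
Springer.

\item Hakimi, S.~L. 1962. On realizability of a set of integers as
degrees of the vertices of a linear graph.~I. \emph{Journal of the
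SIAM} 10:496--506.

\item Lassota, A., and Sornat, K. 2026. Algorithms for structured
elections under Thiele voting rules. In \emph{Proc.\ AAAI 2026}.
arXiv:2607.28575.

\item Skowron, P.; Faliszewski, P.; and Lang, J. 2016. Finding a
collective set of items: From proportional multirepresentation to group
recommendation. \emph{Artificial Intelligence} 241:191--216.

\item Yang, Y., and Wang, J. 2023. Parameterized complexity of
multiwinner determination: More effort towards fixed-parameter
tractability. \emph{Autonomous Agents and Multi-Agent Systems} 37.
arXiv:2107.04685.

\end{list}
\end{document}
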